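\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathbf{e}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{An elementary proof of the long time estimates\\ for the NLS-Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\quad
R.~Sun proved that solutions of size $\eps$ in $H^s$, $s>\frac12$, of the equation
\[
i\partial_tu+\eps^\alpha\partial_x^2u=\Pi(|u|^2u)
\]
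on the circle keep this size for a time of order $\max(\eps^{-2},\eps^{\alpha-4})$, and that the exponent $2$ is optimal when $\alpha>2$. We give a short, self-contained proof. The upper bound comes from looking at the solution once per period of the linear flow. Optimality comes from a concavity inequality for the $L^2$ norm of the nonzero modes. No Birkhoff normal form, Lax pair or explicit solution is used, and the argument also gives polynomial growth in place of logarithmic growth. An independent section contains a short proof of Sun's theorem on the $H^s$ stability of plane waves.

\medskip
\noindent\textbf{Keywords}\quad Szeg\H{o} projector, small dispersion, growth of Sobolev norms, averaging, virial argument

\tableofcontents

\section{Introduction}
The subject of this paper is the NLS-Szeg\H{o} equation with dispersion $h>0$,
\begin{equation}\label{eq}
i\partial_tu+h\,\partial_x^2u=\Pi(|u|^2u),\qquad x\in\mathbb S^1=\mathbb R/2\pi\mathbb Z .
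\end{equation}
The Szeg\H{o} projector $\Pi$ deletes the negative modes of $f=\sum_nf_ne^{inx}$, and a subscript $+$ marks spaces of functions without negative modes. Integrals over $\mathbb S^1$ are taken against $\frac{dx}{2\pi}$, and
\[
\la f,g\ra=\int f\bar g,\qquad \|f\|^2=\la f,f\ra,\qquad
\|f\|_{H^s}^2=\sum_n(1+n^2)^s|f_n|^2,\qquad D=-i\partial_x .
\]

\subsection{Motivation}
Without $\Pi$, equation \eqref{eq} is the defocusing cubic Schr\"odinger equation, whose smooth solutions are bounded in all Sobolev spaces (see Gr\'ebert--Kappeler \cite{GK}). For $h=0$ it is the cubic Szeg\H{o} equation of G\'erard--Grellier \cite{GG1}, whose solutions can move to very high frequencies. Sun \cite{Sun} introduced \eqref{eq} to study the competition between these two behaviors. For data of size $\eps$ and $h=\eps^\alpha$, he found a transition at $\alpha=2$.

His proof, the only one we know of, has two parts. Stability for $\alpha<2$ uses a Birkhoff normal form. Instability for $\alpha>2$ is transferred from an explicit rational solution of the cubic Szeg\H{o} equation, as G\'erard--Grellier \cite{GG2} had done for the half-wave equation. The transfer uses an $L^\infty$ bound drawn from the Lax pair and from Peller's theorem on trace class Hankel operators. Our aim is to obtain both parts directly from \eqref{eq} and its three conservation laws.

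\subsection{Main results}
The main statement is Sun's theorem on small data \cite[Theorem 1.3]{Sun}.

\begin{theorem}\label{main}
Let $s>\frac12$, and consider \eqref{eq} with $h=\eps^\alpha$, where $0<\eps<1$ and $\alpha\ge0$.
\begin{enumerate}
\item[(i)] There is $a_s\in(0,1)$, depending only on $s$, such that every solution with $u(0)\in H^s_+$ and $\|u(0)\|_{H^s}=\eps$ satisfies
\[
\|u(t)\|_{H^s}\le4\eps\qquad\text{for}\qquad
|t|\le\begin{cases}a_s\,\eps^{\alpha-4}&\text{if }0\le\alpha\le2,\\ a_s\,\eps^{-2}&\text{if }\alpha>2.\end{cases}
\]
\item[(ii)] Let $\alpha>2$. For every sufficiently small $\eps$ there is a solution with $u(0)\in C^\infty_+$ and $\|u(0)\|_{H^s}\simeq_s\eps$ such that, for every $\beta>0$,
\[
\sup_{|t|\le\eps^{-2-\beta}}\|u(t)\|_{H^s}\gtrsim_{s,\beta}\eps\,|\ln\eps|^{s-\frac12}.
\]
\end{enumerate}
\end{theorem}

In \cite{Sun}, part (ii) is stated for $s\ge1$ with the lower bound $\eps|\ln\eps|^{1/2}$, which the bound above implies. We deduce (ii) by scaling from the next result.

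\begin{theorem}\label{growth}
Let $0<\delta\le\frac1{400}$ and $0<h\le\delta^2$, and let $U$ solve \eqref{eq} with $U(0)=e^{ix}+\delta$. There is a time $t_1\in(0,81/\delta]$ such that
\[
\|U(t_1)\|_{H^s}\gtrsim_s\Big(\delta+\frac{\sqrt h}{\delta}\Big)^{1-2s}\qquad\text{for every }s>\tfrac12 .
\]
\end{theorem}

\begin{rem}
Thus the $H^1$ norm reaches the size $1/\delta$ as soon as $h\le\delta^4$, whereas in \cite{Sun} the dispersion is $e^{-C/\delta^2}$. The exponent $4$ is sharp, since $\|DU\|^2\le1+\delta^2/h$ by \eqref{laws} below. Taking $\delta=\eps^\gamma$ with $0<\gamma\le\frac{\alpha-2}4$ in the proof of (ii) gives solutions whose $H^s$ norm is multiplied by $\gtrsim\eps^{-(2s-1)\gamma}$ within the time $81\eps^{-2-\gamma}$.
\end{rem}

The proof of (i) uses that the linear flow is periodic. Over one period, the leading increment of $u$ is orthogonal to $u$ in $H^s$, so the norm changes only at the next order. Sampling at multiples of the period is the principle of stroboscopic averaging (see Castella--Chartier--M\'ehats--Murua \cite{CCMM}). We need only its first step, together with the classical description of the cubic resonances, which Sun also uses.

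For Theorem \ref{growth} we follow the single quantity $r(t)=\|U(t)-\int U(t)\|$. It is almost concave, so once it decreases it must come close to zero. Conservation of momentum then forces high frequencies. The shape of this argument is that of Glassey's virial method \cite{Gl}. The datum $e^{ix}+\delta$ and the use of Hankel matrices, with their Hilbert--Schmidt norms and the special role of rank one, come from G\'erard--Grellier \cite{GG1,GG3}. Growth through loss of mass at fixed momentum also appears there; see Biasi--G\'erard \cite{BG} for related models. What we add is the concavity inequality of Lemma \ref{concave}, which holds in the presence of dispersion.

We also reprove Sun's long time result on the plane waves $\e_m(x)=e^{imx}$ \cite[Theorem 1.8]{Sun}. It plays no part in the proof of Theorem \ref{main}.

\begin{theorem}\label{plane}
Let $h=1$, $s\ge1$ and $m\in\{0,1,2,\dots\}$. There are $d,\eps_0\in(0,1)$ and $K>0$, depending on $m$ and $s$, such that $u(0)\in H^s_+$ and $\|u(0)-\e_m\|_{H^s}=\eps\in(0,\eps_0)$ imply
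\[
\inf_{\theta\in\mathbb R}\|u(t)-e^{i\theta}\e_m\|_{H^s}\le K\eps\qquad\text{for }|t|\le d\,\eps^{-2}.
\]
\end{theorem}

Section \ref{basic} collects the standard facts that we use. Theorems \ref{main} and \ref{growth} are proved in Section \ref{small}, and Theorem \ref{plane} in Section \ref{waves}. Section \ref{comparison} compares the arguments with those of \cite{Sun}.

\section{The flow and its conservation laws}\label{basic}
Let $s>\frac12$ and $N(f)=\Pi(|f|^2f)$. Since $H^s$ is an algebra,
\begin{equation}\label{lip}
\|N(f)-N(\tilde f)\|_{H^s}\le C_0\big(\|f\|_{H^s}^2+\|\tilde f\|_{H^s}^2\big)\|f-\tilde f\|_{H^s},\qquad C_0=C_0(s).
\end{equation}
The group $S(t)=e^{iht\partial_x^2}$ is unitary on $H^s_+$. In terms of $v(t)=S(-t)u(t)$, equation \eqref{eq} reads
\begin{equation}\label{ode}
v'(t)=-iS(-t)N\big(S(t)v(t)\big).
\end{equation}
By Picard's theorem the solution exists, is unique and depends continuously on the datum, for as long as its $H^s$ norm stays bounded.

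The mass $Q=\|u\|^2$, the momentum $\la Du,u\ra$ and the energy $h\|Du\|^2+\frac12\int|u|^4$ of an $H^1$ solution are conserved. For smooth solutions, pair \eqref{eq} with $u$, $Du$ and $\partial_tu$; these lie in $L^2_+$, so $\Pi$ drops out. The general case follows by approximation. In particular the $H^1$ norm stays bounded. By the tame estimate $\|N(u)\|_{H^s}\lesssim_s\|u\|_{L^\infty}^2\|u\|_{H^s}$, solutions in $H^s_+$ with $s\ge1$ are global, and smooth data give smooth solutions.

The real function $\rho=|u|^2-Q$ has mean zero, so $\rho=g+\bar g$, where $g=\Pi\rho$ has only positive modes. Since $\int|u|^4=Q^2+2\|g\|^2$,
\begin{equation}\label{energy}
h\|Du\|^2+\|g\|^2\quad\text{is conserved.}
\end{equation}

\section{Long time estimates for small data}\label{small}

\subsection{The case $\alpha\ge2$}

\subsubsection{The local bound}
By \eqref{lip} and \eqref{ode}, a nonzero solution satisfies $\big|\frac{d}{dt}\|u\|_{H^s}^{-2}\big|\le2C_0$. With $c=\frac3{8C_0}$ we obtain, for every $h>0$,
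\begin{equation}\label{local}
\|u(t_0)\|_{H^s}\le R\quad\Longrightarrow\quad\|u(t)\|_{H^s}\le2R\quad\text{for }|t-t_0|\le cR^{-2}.
\end{equation}
The choice $R=\eps$ proves Theorem \ref{main}(i) for $\alpha\ge2$.

\subsubsection{A concavity inequality}
Let $U$ be as in Theorem \ref{growth}, so that $Q=1+\delta^2$. Multiplying $U$ by $e^{iQt}$ changes no norm, and turns the equation into
\begin{equation}\label{gauged}
i\partial_tU=hD^2U+\Pi(\rho U),\qquad\rho=|U|^2-Q=g+\bar g .
\end{equation}
Set
\[
b(t)=\int U(t),\qquad r(t)=\Big(\sum_{n\ge1}|U_n(t)|^2\Big)^{1/2}.
\]
At $t=0$ we have $g=\delta e^{ix}$, so the conservation laws are
\begin{equation}\label{laws}
|b|^2+r^2=1+\delta^2,\qquad\sum_{n\ge1}n|U_n|^2=1,\qquad h\|DU\|^2+\|g\|^2=h+\delta^2\le2\delta^2 .
\end{equation}
Hence $|b|^2\le2$ and $0<r\le1$, and $r$ is smooth. H\"older's inequality in the second law gives $1\le\|U\|_{H^s}^{1/s}\,r^{2-1/s}$, that is,
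\begin{equation}\label{holder}
\|U\|_{H^s}\ge r^{1-2s}.
\end{equation}
So we have to show that $r$ becomes small. By the first law, it is enough to follow $b$.

\begin{lem}\label{zero}
We have $ib'=\la U,g\ra$ and $b''=-\la U,g^2\ra+2h\la(DU)^2,U\ra$.
\end{lem}

\begin{proof}
Integrating \eqref{gauged} gives $ib'=\int\rho U=\la U,g\ra$, which is also $\la U^2,U\ra-Qb$. Applying $i\partial_t$ to the last expression, we find
\[
-b''=\la W,2|U|^2-Q\ra-\la U^2,W\ra,\qquad W=hD^2U+\Pi(\rho U).
\]
The first term of $W$ contributes $h\la2UD^2U-D^2(U^2),U\ra=-2h\la(DU)^2,U\ra$. Since $\Pi(2|U|^2-Q)=2g+Q$ and $\Pi(U^2)=U^2$, the second contributes
\[
\int\rho U\,(2\bar g+Q-|U|^2)=\int U(\bar g+g)(\bar g-g)=\la U,g^2\ra,
\]
where we used $\int Ug^2=0$.
\end{proof}

Both terms of $b''$ involve the same quadratic form. For smooth $f$ with only positive modes,
\begin{equation}\label{hankel}
\la U,f^2\ra=\sum_{j,k\ge1}U_{j+k}\bar f_j\bar f_k,\qquad\text{and}\qquad
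\sum_{j,k\ge1}|U_{j+k}|^2=\sum_{n\ge1}(n-1)|U_n|^2=1-r^2 .
\end{equation}
Lemma \ref{zero}, the Cauchy--Schwarz inequality and \eqref{laws} therefore give
\begin{equation}\label{rough}
|b'|\le r\|g\|\le\sqrt2\,\delta r,\qquad|b''|\le\|g\|^2+2h\|DU\|^2\le4\delta^2 .
\end{equation}
If $U$ were the Blaschke factor $(e^{ix}+b)/(1+\bar be^{ix})$, we would have $U_{j+k}=-\bar b\,U_jU_k/r^2$. The point of the next proof is that the conservation laws force this relation to hold approximately.

\begin{lem}\label{concave}
For all $t$, we have $r''\le4h\,r^{-3}+12\,\delta^{5/2}r^{-3/2}$.
\end{lem}

\begin{proof}
Separating the terms with $j=0$ or $k=0$ in $ib'=\sum_{j,k\ge0}U_jU_k\bar U_{j+k}-Qb$ gives
\[
\sum_{j,k\ge1}U_jU_k\bar U_{j+k}=ib'-br^2 .
\]
We expand a square and use \eqref{hankel}, \eqref{laws} and \eqref{rough}:
\begin{align*}
\sum_{j,k\ge1}\Big|U_{j+k}+\frac{\bar b}{r^2}U_jU_k\Big|^2
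&=1-r^2+|b|^2+\frac2{r^2}\Re\big(\bar b\,(ib'-br^2)\big)\\
&=-\delta^2+\frac2{r^2}\Re(i\bar bb')\le\frac{4\delta}r .
\end{align*}
By Cauchy--Schwarz, every $f$ as in \eqref{hankel} satisfies
\[
\Big|\la U,f^2\ra+\frac{\bar b}{r^2}\la U,f\ra^2\Big|\le2\sqrt{\delta/r}\;\|f\|^2 .
\]
Take $f=g$, for which $\la U,f\ra=ib'$, and $f=DU$, for which $\la U,f\ra=1$. Lemma \ref{zero} becomes
\[
b''=-\frac{\bar b\,(b')^2+2hb}{r^2}+E,\qquad
|E|\le2\sqrt{\delta/r}\,\big(\|g\|^2+2h\|DU\|^2\big)\le8\,\delta^{5/2}r^{-1/2}.
\]
The first law in \eqref{laws} gives $rr'=-\Re(\bar bb')$. Differentiating once more,
\[
rr''+(r')^2=-|b'|^2-\Re(\bar bb'')\le\frac{\Re\big((\bar bb')^2\big)}{r^2}+\frac{2h|b|^2}{r^2}+|b||E| .
\]
Since $\Re(z^2)\le(\Re z)^2$, the first term on the right is at most $(r')^2$. The lemma follows from $|b|^2\le2$.
\end{proof}

\subsubsection{Optimality for $\alpha>2$}

\begin{proof}[Proof of Theorem \ref{growth}]
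We first check that $r$ starts to decrease. We have $b(0)=\delta$, $b'(0)=-i\delta$ and $|b''|\le4\delta^2$. Let $\tau=\frac1{20}$ and $t_0=\tau/\delta$. As $\delta\le\tau^2$, Taylor's formula gives
\[
|b(t_0)+i\tau|\le3\tau^2,\qquad|b'(t_0)+i\delta|\le4\tau\delta .
\]
Hence $-rr'=\Re(\bar bb')\ge\tau\delta(1-7\tau-12\tau^2)\ge\delta/40$ at time $t_0$. Since $r\le1$, we get $r'(t_0)\le-\delta/40$.

Because $0<r\le1$, the inequality $r'<-\delta/80$ cannot persist for a time $80/\delta$. So there is a first time $t_1>t_0$ with $r'(t_1)=-\delta/80$, and $t_1\le81/\delta$. On $[t_0,t_1]$ we have $r'<0$, and Lemma \ref{concave} shows that
\[
(r')^2+4h\,r^{-2}+48\,\delta^{5/2}r^{-1/2}
\]
is nondecreasing there. Consequently
\[
4h\,r(t_1)^{-2}+48\,\delta^{5/2}r(t_1)^{-1/2}\ge\Big(\frac\delta{40}\Big)^2-\Big(\frac\delta{80}\Big)^2 .
\]
One of the two terms on the left is thus $\gtrsim\delta^2$, which means that $r(t_1)\lesssim\sqrt h/\delta$ or $r(t_1)\lesssim\delta$. We conclude by \eqref{holder}.
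\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\delta=|\ln\eps|^{-1/2}$, with $\eps$ so small that $\delta\le\frac1{400}$ and $\eps^{\alpha-2}\le\delta^4$. Let $U$ be the solution of Theorem \ref{growth} with dispersion $\eps^{\alpha-2}$. Then $u(t)=\eps U(\eps^2t)$ solves \eqref{eq} with $h=\eps^\alpha$ and $u(0)=\eps(e^{ix}+\delta)$, and
\[
\sup_{0\le t\le81\delta^{-1}\eps^{-2}}\|u(t)\|_{H^s}\gtrsim_s\eps\,\delta^{1-2s}=\eps\,|\ln\eps|^{s-\frac12}.
\]
This proves the claim if $81|\ln\eps|^{1/2}\le\eps^{-\beta}$. Otherwise $|\ln\eps|\lesssim_\beta1$, and the claim already holds at $t=0$.
\end{proof}

\subsection{The case $0\le\alpha<2$}

\subsubsection{One period of the linear flow}
Let $T=2\pi/h$, so that $S(T)$ is the identity, and let $c$ be the constant in \eqref{local}.

\begin{lem}\label{period}
There is $C_1=C_1(s)$ such that, if $\|u(0)\|_{H^s}\le R$ and $TR^2\le c$, then
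\[
\|u(\pm T)\|_{H^s}^2\le\|u(0)\|_{H^s}^2+C_1T^2R^6 .
\]
\end{lem}

\begin{proof}
Write $f=u(0)$. By \eqref{local} and \eqref{ode}, we have $\|v(t)\|_{H^s}\le2R$ and $\|v(t)-f\|_{H^s}\lesssim_sTR^3$ for $|t|\le T$. Since $u(T)=v(T)$, estimate \eqref{lip} gives, in $H^s$,
\[
u(T)-f=-iA+\OO_s(T^2R^5),\qquad A=\int_0^TS(-t)N\big(S(t)f\big)\,dt .
\]
If $n=j-k+l$, then $n^2-j^2+k^2-l^2=2(j-k)(l-k)$. Integration over a period therefore keeps only the terms with $j=k$ or $l=k$: for $n\ge0$,
\[
A_n=\sum_{j-k+l=n}f_j\bar f_kf_l\int_0^Te^{2ih(j-k)(l-k)t}\,dt=T\big(2\|f\|^2-|f_n|^2\big)f_n .
\]
This is a real multiple of $f_n$, so $\Re\la iA,f\ra_{H^s}=0$. Hence
\[
\|u(T)\|_{H^s}^2-\|f\|_{H^s}^2=2\Re\la u(T)-f,f\ra_{H^s}+\|u(T)-f\|_{H^s}^2=\OO_s(T^2R^6).
\]
The same computation applies with $-T$ in place of $T$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{main}}
We must show that $\|u(t)\|_{H^s}\le4\eps$ for $|t|\le a_sh\eps^{-4}$. If $4T\eps^2>c$, then $h\eps^{-4}<\frac{8\pi}c\eps^{-2}$, and \eqref{local} with $R=\eps$ suffices when $a_s\le\frac{c^2}{8\pi}$.

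If $4T\eps^2\le c$, we apply Lemma \ref{period} repeatedly with $R=2\eps$. By induction on $|k|$,
\[
\|u(kT)\|_{H^s}^2\le\eps^2+64\,C_1|k|T^2\eps^6\le4\eps^2
\qquad\text{for all }k\in\mathbb Z\text{ with }|k|T\le\frac{3h}{128\pi C_1\eps^4}.
\]
Within distance $T$ of these times, \eqref{local} gives $\|u(t)\|_{H^s}\le4\eps$. So part (i) holds for all $\alpha\ge0$ with $a_s=\min\big(\frac12,\,c,\,\frac{c^2}{8\pi},\,\frac3{128\pi C_1}\big)$.\qed

\section{Orbital stability of the plane waves}\label{waves}
We now prove Theorem \ref{plane}. Here $h=1$, $\eps$ is small, and constants depend on $m$ and $s$. The low modes are controlled by conservation laws, as in Gallay--Haragus \cite{GH} and Sun \cite{Sun}. The removal of the phase and the diagonalization follow Faou--Gauckler--Lubich \cite{FGL}. For the high modes we use the standard device of a modified energy (see for instance Sohinger \cite{So}).

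\subsection{The equation of the perturbation}
Write $u=\e_m(a+w)$ with $a=u_m(t)$, so that the modes of $w$ lie in $J=\{j\ge-m:j\ne0\}$. By \eqref{energy} and the conservation of mass and momentum, $\|(D-m)u\|^2+\|g\|^2$ is conserved. It is $\OO(\eps^2)$ at $t=0$. Thus, for all $t$,
\begin{equation}\label{H1}
\|w\|_{H^1}\lesssim\eps,\qquad|a|^2=Q-\|w\|^2=1+\OO(\eps).
\end{equation}
We may assume $\frac12\le|a|^2\le Q\le2$. In this section we put $v=\bar aw$. It suffices to prove that $\|v\|_{H^s}\lesssim\eps$ for $|t|\le d\eps^{-2}$.

We work on a time interval where $\|v\|_{H^s}\le1$, and write $\OO_p$ for the Fourier coefficients of a function whose $H^s$ norm is $\lesssim\|v\|_{H^s}^p$. Expanding the nonlinearity gives $ia'=(m^2+|a|^2)a+\OO(\|v\|_{H^s}^2)$ and, for $j\in J$,
\[
iw_j'=\big((j+m)^2+2|a|^2\big)w_j+a^2\,\overline{w_{-j}}+\big(\bar aw^2+2a|w|^2\big)_j+\OO_3 .
\]
Since $|a|^2=Q-\|w\|^2$, it follows that
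\begin{equation}\label{veq}
iv_j'=(j^2+2mj+Q)v_j+Q\,\overline{v_{-j}}+\big(v^2+2|v|^2\big)_j+\OO_3,\qquad j\in J .
\end{equation}
For $j>m$ we have $v_{-j}=0$, and we set $\gamma_j=0$. For $1\le|j|\le m$, let $\gamma_j=\gamma_{-j}$ be the root in $(0,\frac12)$ of $Q(1-\gamma)^2=2j^2\gamma$. By \eqref{veq}, the variables $z_j=v_j+\gamma_j\overline{v_{-j}}$, $j\in J$, satisfy
\begin{equation}\label{zeq}
iz_j'=\omega_jz_j+\OO_2,\qquad\omega_j=j^2+2mj+Q(1-\gamma_j).
\end{equation}
Conversely, $v=\sum_{k\in J}(1-\gamma_k^2)^{-1}\big(z_ke^{ikx}-\gamma_k\bar z_ke^{-ikx}\big)$.

\subsection{End of the proof of Theorem \ref{plane}}
Let $F=\sum_{j>m+6}j^{2s}|v_j|^2$. By \eqref{H1}, $\|v\|_{H^s}^2\lesssim\eps^2+F$. Write $z^+=z$ and $z^-=\bar z$. Equation \eqref{veq} and the formula for $v$ give
\[
F'=\sum\kappa\,j^{2s}\Im\big(z_k^\sigma z_l^\tau\bar z_j\big)+\OO(\|v\|_{H^s}^4).
\]
The sum runs over $k,l\in J$ and signs $\sigma,\tau$ with $j=\sigma k+\tau l>m+6$. The coefficients $\kappa=\kappa(k,l,\sigma,\tau)$ are real, bounded and independent of time.

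The frequency $\Omega=\sigma\omega_k+\tau\omega_l-\omega_j$ of a monomial differs by at most $3Q\le6$ from $\sigma k^2+\tau l^2-j^2$. According to the signs, the latter equals $-2kl$, $2jl$, $2jk$ or $-k^2-l^2-j^2$. As $k,l\ne0$, its modulus is at least $j\ge7$. Hence $|\Omega|\ge1$, and we can define
\[
G=\sum\frac{\kappa\,j^{2s}}{\Omega}\Re\big(z_k^\sigma z_l^\tau\bar z_j\big).
\]
The algebra property of $H^s$ gives $\sum j^{2s}|p_kq_ly_j|\lesssim\|p\|_{H^s}\|q\|_{H^s}\|y\|_{H^s}$ for any $p,q,y$. This justifies the termwise differentiations and, with \eqref{zeq}, yields
\[
|G|\lesssim\|v\|_{H^s}^3,\qquad|(F-G)'|\lesssim\|v\|_{H^s}^4 .
\]
Let $X(t)=\sup_{|t'|\le t}\|v(t')\|_{H^s}$. There is thus a constant $C$ such that $X(0)^2\le C\eps^2$ and
\[
X(t)^2\le C\big(\eps^2+X(t)^3+tX(t)^4\big)\qquad\text{as long as }X(t)\le1 .
\]
If $X$ reached the value $2\sqrt C\eps$ at a time $t\le d\eps^{-2}$, division by $X(t)^2$ would give $1\le\frac14+2C^{3/2}\eps+4C^2d$. This is false when $\eps$ and $d$ are small.\qed

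\section{Comparison with the original proof}\label{comparison}
For Theorem \ref{main}(i), Sun removes the resonances by a gauge transformation and solves a homological equation. He then estimates an auxiliary Hamiltonian flow and its differential, expands the transformed Hamiltonian, and returns to the original unknown. Lemma \ref{period} replaces all of these steps.

For Theorem \ref{main}(ii), the proof in \cite{Sun} combines the explicit Szeg\H{o} solution and its Sobolev asymptotics, the Lax pair, Peller's theorem, and an $H^1$ stability estimate with a bootstrap. Here these are replaced by Lemmas \ref{zero} and \ref{concave}, which amount to differentiating the mean twice and expanding one square. No second solution is involved, so the exponential loss from Gr\"onwall's inequality disappears.

For Theorem \ref{plane}, the bound $|\Omega|\ge1$ replaces the explicit solution of the coupled homological system in \cite[Sections 4.2, 4.3 and 6]{Sun}.

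Our argument does not locate the time $t_1$ exactly, whereas \cite[Theorem 1.9]{Sun} gives the size of the $H^1$ norm at an explicit time when the dispersion is exponentially small. Theorem \ref{main} does not need this information. We do not address Sun's question on the optimal time interval for $0\le\alpha\le2$.

\end{document}
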